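# Nonlinear Ohm's Law for a Dissipative System of Charged Particles by Wigner's Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free charged particles described by the Kanai hamiltonian in a uniform electric field are known to have the Drude conductivity in two different gauges. We treat interacting particles in nonuniform, time dependent electric and magnetic fields, in every gauge. Up to and including critical damping, the Wigner function of every state collapses onto the graph of a single velocity field. This gives a nonlinear local Ohm's law that is independent of the gauge, the state and Planck's constant. The quantum evolution is asymptotic to classical transport through a unitary wave operator, even when that transport is chaotic. For potential forces the error per particle is bounded uniformly in the number of particles. The damping threshold is sharp.

## 1. Introduction

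Buch and Denman [1] solved Schrödinger's equation for the Caldirola–Kanai hamiltonian [2] in a uniform electric field, and found solutions of different form in two gauges. Khademi and Nasiri [3] returned to the problem in extended phase space, and Khademi, Nasiri, Fathi and Taati [4] did so with Wigner's functions. For $N$ free particles with damping constant $\alpha$, driven at frequency $\omega$, they obtained in both gauges

$$\sigma=\frac{Ne^2}{m(\alpha+i\omega)}.\tag{1}$$

These calculations require a quadratic hamiltonian, as do later exact solutions of the model [5]. Gauge invariant Wigner functions exist for general fields [6], but gauge invariance alone does not determine the current. For non-quadratic potentials, the closest long-time results known to us concern relaxation to an equilibrium. Leng et al. [7] treat static convex potentials, and Herbst and Skibsted [8] treat a scattering problem whose reduced classical equation has friction. We know of no determination of the quantum current for this model in general driven fields.

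Here we determine it when the curvature of the potential per unit mass is at most $\alpha^2/4$, and also for rapidly oscillating fields at any damping. Theorem 1 gives the Wigner function, the current and the wave function at long times, with optimal rates. Theorem 2 is uniform in $N$. Theorem 3 shows that $1/4$ cannot be replaced by a larger number. No limit $\hbar\to0$ is taken.

Several ingredients come from earlier work. For the classical forced pendulum, the threshold $\alpha^2/4$ is due to Levi and to Qian, Shen and Zhang [9], and its optimality to Martins [10]. Riccati equations for a velocity gradient are standard for pressureless fluids [11]. Our gauge is a nonrelativistic analogue of Dirac's [12]. Cook's method and Hamilton–Jacobi phases come from scattering theory [8,13]. Theorem 2 uses the modulated energy method [14], and its form is modelled on the estimates of [15].

Section 2 fixes the formulation. Section 3 constructs a new gauge, solves the evolution equation in it, and derives the conductivity and the sharpness of the threshold. Section 4 contains the conclusions.

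## 2. Review of formulation

Let $x\in\mathbb R^n$, $n=dN$, collect the positions of $N$ particles in $\mathbb R^d$. The Kanai hamiltonian is

$$H=\frac{e^{-\alpha t}}{2m}\Big(p-\frac ecA(x,t)\Big)^2+e^{\alpha t}e\phi(x,t),\qquad\alpha>0,$$

where $e\phi$ includes the interactions. Put

$$h_0=\frac\hbar m,\qquad h=h_0e^{-\alpha t},\qquad\mathcal A=\frac{e}{mc}e^{-\alpha t}A,\qquad V=\frac{e\phi}{m}.$$

In terms of the velocity operator $\hat v=-ih\nabla-\mathcal A$, Schrödinger's equation reads

$$ih\,\partial_t\psi=\big(\tfrac12\hat v^2+V\big)\psi.\tag{2}$$

It is invariant under the gauge transformations

$$\psi\to e^{i\chi/h}\psi,\qquad\mathcal A\to\mathcal A+\nabla\chi,\qquad V\to V-(\partial_t+\alpha)\chi.\tag{3}$$

The invariant fields are the force per unit mass $F=-\nabla V-(\partial_t+\alpha)\mathcal A$ and the magnetic matrix $B_{ij}=\partial_i\mathcal A_j-\partial_j\mathcal A_i$. The classical equation of motion is

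$$\ddot x+\alpha\dot x=F+B\dot x.\tag{4}$$

We take $B=0$ at $t=0$. Then $F$ determines the potentials up to gauge. The *$A$-gauge* is

$$V=0,\qquad\mathcal A(x,t)=-\int_0^te^{-\alpha(t-s)}F(x,s)\,ds.\tag{5}$$

If $F$ is a gradient, there is also the *$\phi$-gauge*, in which $\mathcal A=0$ and $F=-\nabla V$.

We assume the following regularity throughout.

**(R)** $F$ is smooth in $x$, and $F$ and its $x$-derivatives are piecewise continuous in $t$. Each $\nabla^kF$, $k\ge1$, is bounded on $\mathbb R^n\times[0,\infty)$. Either $F$ is bounded or its curl is independent of $x$.

Under (R), the usual energy estimates give Eq. (2), in the gauge (5), a unitary propagator that preserves Schwartz functions. We compute with such functions and extend the estimates by density. States are normalized in $L^2$, whose norm is $\|\cdot\|$. Sobolev norms of the initial state $\psi_0$ refer to the gauge (5).

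The density and the probability current are $\rho=|\psi|^2$ and $j=\operatorname{Re}(\bar\psi\,\hat v\psi)$. The gauge invariant Wigner function $w(x,v,t)$ of [6] is defined through $\tilde w(x,\eta,t)=\int w\,e^{i\eta\cdot v}dv$ by

$$\tilde w=\psi\big(x+\tfrac{h\eta}2\big)\,\bar\psi\big(x-\tfrac{h\eta}2\big)\exp\Big(-i\eta\cdot\int_{-1/2}^{1/2}\mathcal A(x+sh\eta,t)\,ds\Big).\tag{6}$$

The quantities $\rho$, $j$ and $w$ are unchanged by (3), so they may be computed in any convenient gauge.

## 3. Dynamics of Dissipative Charged Particles in Nonuniform Fields

### 3.1 The drift gauge

Let $\Phi_t(y)$ be the solution of Eq. (4) that starts at rest at $y$. Since $B$ is antisymmetric, its speed is at most $v_*=\sup|F|/\alpha\in[0,\infty]$. Wherever $\Phi_t$ is invertible, define the *drift field* by $u(\Phi_t(y),t)=\dot\Phi_t(y)$. With $D=\partial_t+u\cdot\nabla$, it obeys

$$Du+\alpha u=F+Bu,\qquad u(\cdot,0)=0.\tag{7}$$

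By the method of characteristics, the classical action along these trajectories, written as $e^{\alpha t}S$, satisfies

$$\nabla S=u+\mathcal A,\qquad\partial_tS+\alpha S+\tfrac12|u|^2+V=0.\tag{8}$$

In the gauge (5) we take $S(\cdot,0)=0$.

Choosing $\chi=-S$ in (3) gives the *drift gauge*, with potentials $-u$ and $-|u|^2/2$. The wave function $a=e^{-iS/h}\psi$ then obeys exactly

$$\partial_ta+u\cdot\nabla a+\tfrac12(\operatorname{div}u)\,a=\tfrac{ih}2\Delta a.\tag{9}$$

This gauge breaks down if trajectories cross. To exclude crossing, define the curvature

$$K(x,v,t)=-\operatorname{Sym}\nabla_x(F+Bv)+\tfrac14B^TB,$$

where Sym denotes the symmetric part. For a potential force, $K=\nabla^2V$ in the $\phi$-gauge. We use either of two conditions, each with an associated function $r(t)$.

**(O) At least critical damping.** For some $0\le\kappa<\alpha/2$, one has $K\le\alpha^2/4-\kappa^2$ for all $x$, $t$ and $|v|\le v_*$. Put $r=\cosh\kappa t+\frac{\alpha}{2\kappa}\sinh\kappa t$, or $r=1+\alpha t/2$ if $\kappa=0$.

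**(W) Weak or fast fields.** $F$ is bounded, and in the gauge (5) the operator norms satisfy $|\nabla\mathcal A|\le\alpha/8$ and $v_*|\nabla^2\mathcal A|\le\alpha^2/16$. Put $\kappa=\alpha/4$ and $r=e^{\kappa t}$.

Condition (O) is one-sided, so arbitrarily large bounded negative curvature is allowed. For $F=F_1(x)\cos\omega t$ with $F_1$ bounded, one has $\nabla^k\mathcal A=O(1/|\alpha+i\omega|)$. Thus (W) holds for any damping and any amplitude once $\omega$ is large.

In both cases set

$$\lambda=\frac{e^{\alpha t/2}}{r},\qquad\mu=\frac{\dot\lambda}{\lambda}=\frac\alpha2-\frac{\dot r}r.$$

Then $\kappa\le\dot r/r\le\alpha/2$, $\lambda\ge1$, and $1/\lambda$ decays exponentially. The identity behind our results is

$$h\lambda^2=h_0/r^2,\tag{10}$$

whose right side is integrable in time. Constants $C$ below may depend on $n$, $\alpha$, $\kappa$ and the fields, but not on $t$, $\hbar$ or the state.

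**Lemma 1.** *Under (O) or (W), every $\Phi_t$ is a diffeomorphism of $\mathbb R^n$, and*

$$|\nabla u|\le C,\qquad\operatorname{Sym}\nabla u\ge-\mu(t).\tag{11}$$

*Proof.* Follow one trajectory for as long as $J=\partial_y\Phi_t$ is invertible. Put $G_{ij}=\partial_ju_i$ and $M=\operatorname{Sym}G$. Equation (8) gives $G-G^T=B$, so $G=M+B/2$.

Assume (O). Differentiating Eq. (7) gives

$$DG+\alpha G+G^TG=\nabla_x(F+Bv)\big|_{v=u}.$$

Taking the symmetric part, with $P=M+\alpha/2$, we obtain

$$DP+P^2+\tfrac12[P,B]=\tfrac{\alpha^2}4-K,\qquad P(0)=\tfrac\alpha2.\tag{12}$$

The commutator has zero expectation in each eigenvector of $P$. Hence the extreme eigenvalues of $P$ satisfy, for almost every $t$,

$$\dot p_{\min}\ge\kappa^2-p_{\min}^2,\qquad\dot p_{\max}\le\tfrac{\alpha^2}4+\sup|K|-p_{\max}^2.$$

The function $\dot r/r$ solves the first relation with equality and starts at $\alpha/2$. Therefore $\dot r/r\le P\le C$. Since $B$ is bounded, this proves (11).

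Assume (W). Differentiating Eq. (8) in the gauge (5) gives

$$(D+\alpha)\nabla S=\sum_ku_k\nabla\mathcal A_k,\qquad(D+\alpha)\nabla^2S=\sum_ku_k\nabla^2\mathcal A_k-G^TG.\tag{13}$$

While $|\nabla^2S|\le\alpha/8$, we have $|G|=|\nabla^2S-\nabla\mathcal A|\le\alpha/4$. The right side of the second equation then has norm at most $\alpha^2/8$, so $|\nabla^2S|\le\frac\alpha8(1-e^{-\alpha t})$. The bound therefore persists, and (11) follows with $\mu=\alpha/4$.

In both cases $\dot J=GJ$ with $G$ bounded. So $J$ stays invertible, and $|J^{-1}|\le e^{Ct}$ uniformly in $y$. Hadamard's global inverse function theorem completes the proof. ∎

Differentiating Eq. (4) in $y$ shows that all higher derivatives of $u$ are bounded on bounded time intervals. They may grow as $t\to\infty$, but the growth is controlled.

**Lemma 2.** *The functions $y_2=\|\nabla^2u\|_\infty/\lambda$ and $y_3=\|\nabla^3u\|_\infty/\lambda^2$ are integrable on $[0,\infty)$.*

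*Proof.* Differentiate Eq. (7) $k$ times, for $k=2,3$. The tensor $\nabla^ku$ has $k+1$ indices, and it satisfies

$$(D+\alpha)\nabla^ku+\mathcal L\,\nabla^ku=R_k.$$

Here $\mathcal L$ is the sum of $k+1$ terms, each applying $G^T$ to one index. For the component index this uses $G-B=G^T$.

The source $R_2$ consists of $\nabla^2F$, $(\nabla^2B)u$ and products of $\nabla B$ with $\nabla u$. It is bounded by (R) and (11). In the same way, $|R_3|\le C(1+|\nabla^2u|^2)$.

By (11), $\mathcal L\ge-(k+1)\mu$ as a quadratic form. In Euclidean tensor norms we thus have

$$D|\nabla^2u|\le(3\mu-\alpha)|\nabla^2u|+C,$$

$$D|\nabla^3u|\le(4\mu-\alpha)|\nabla^3u|+C(1+|\nabla^2u|^2).$$

Since $2\mu-\alpha=-2\dot r/r$ and $u(\cdot,0)=0$, integration along trajectories gives

$$y_2(t)\le\frac C{r(t)^2}\int_0^t\frac{r^2}{\lambda}\,ds,\qquad y_3(t)\le\frac C{r(t)^2}\int_0^tr^2\big(\lambda^{-2}+y_2^2\big)\,ds.$$

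If $\kappa>0$, then $r(s)/r(t)\le e^{-\kappa(t-s)}$, and both functions decay exponentially. If $\kappa=0$, the first integral is bounded, so $y_2\le Cr^{-2}$. The second integral is then also bounded, so $y_3\le Cr^{-2}$. ∎

### 3.2 Solution of the evolution equation

Let $U(t,s)$ be the propagator of Eq. (9). Let $T(t,s)$ be the propagator of the same equation with right side zero. Both are unitary. The operator $T(t)=T(t,0)$ is classical transport:

$$(T(t)f)(\Phi_t(y))=f(y)\,(\det\partial_y\Phi_t)^{-1/2}.$$

For $k=1,2$, introduce the norms $\|f\|_{k,t}=\sum_{l\le k}\lambda(t)^{-l}\|\nabla^lf\|$.

**Lemma 3.** *For $s\le t$ and $k=1,2$,*

$$\|U(t,s)f\|_{k,t}+\|T(t,s)f\|_{k,t}\le C\|f\|_{k,s}.$$

*Proof.* The generator of either evolution is antisymmetric, and $\Delta$ commutes with derivatives. Differentiating the equation once and twice, and using (11), we get for either evolution

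$$\tfrac d{dt}\|\nabla a\|\le\mu\|\nabla a\|+C\|\nabla^2u\|_\infty\|a\|,$$

$$\tfrac d{dt}\|\nabla^2a\|\le2\mu\|\nabla^2a\|+C\|\nabla^2u\|_\infty\|\nabla a\|+C\|\nabla^3u\|_\infty\|a\|.$$

Dividing by $\lambda$ and $\lambda^2$, respectively, cancels the terms in $\mu$. Hence

$$\tfrac d{dt}\|a\|_{k,t}\le C(y_2+y_3)\|a\|_{k,t}.$$

Lemma 2 and Gronwall's inequality give the result. ∎

The two rates in the main theorem are

$$\varepsilon_1(t)=h\lambda=\frac{h_0e^{-\alpha t/2}}{r(t)},\qquad\varepsilon_2(t)=h_0\int_t^\infty\frac{ds}{r(s)^2}.$$

**Theorem 1.** *Assume (O) or (W). The following statements hold in every gauge.*

*(i) **Local Ohm's law.** For $\psi_0\in H^1$,*

$$\|j-\rho u\|_{L^1}\le\|(\hat v-u)\psi_t\|\le C\varepsilon_1(t)\|\psi_0\|_{H^1}.\tag{14}$$

*The Wigner function approaches $\rho(x,t)\,\delta(v-u(x,t))$, in the sense that*

$$\|\tilde w(\cdot,\eta,t)-\rho\,e^{i\eta\cdot u}\|_{L^1}\le C(|\eta|+|\eta|^2)\,\varepsilon_1(t)\|\psi_0\|_{H^1}.\tag{15}$$

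*(ii) **Asymptotic completeness.** There is a unitary operator $\Omega$ on $L^2(\mathbb R^n)$ such that, for every $\psi_0\in L^2$,*

$$\|\psi_t-e^{iS/h}\,T(t)\,\Omega\psi_0\|\to0.\tag{16}$$

*For $\psi_0\in H^2$, this norm is at most $C\varepsilon_2(t)\|\psi_0\|_{H^2}$.*

*(iii) **Successive position measurements.** Fix $\psi_0\in H^2$ and functions $g_1,\dots,g_k$ that are bounded together with their first two derivatives. Uniformly in $t_1\le\dots\le t_k$,*

$$\big\|g_kU(t_k,t_{k-1})\cdots g_2U(t_2,t_1)\,g_1a(t_1)\big\|^2=\int\prod_{l=1}^k|g_l(\Phi_{t_l}(y))|^2\,|\Omega\psi_0(y)|^2\,dy+O(\varepsilon_2(t_1)).\tag{17}$$

*Proof.* (i) In the drift gauge, $\hat v-u=-ih\nabla$. Lemma 3 gives $h\|\nabla a\|\le Ch\lambda\|\psi_0\|_{H^1}$. Together with the Cauchy–Schwarz inequality, this proves (14).

In Eq. (6), the product of the translates of $a$ differs from $|a|^2$ by at most $h|\eta|\,\|\nabla a\|$ in $L^1$. Since the vector potential is $-u$, the phase differs from $\eta\cdot u(x,t)$ by at most $\frac14h|\eta|^2\|\nabla u\|_\infty$. As $h\le\varepsilon_1$, this proves (15).

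(ii) For $f\in H^2$,

$$\tfrac d{dt}\,T(t)^*U(t,0)f=\tfrac{ih}2\,T(t)^*\Delta U(t,0)f,$$

$$\tfrac d{dt}\,U(t,0)^*T(t)f=-\tfrac{ih}2\,U(t,0)^*\Delta T(t)f.$$

By Lemma 3 and Eq. (10), both right sides have norm at most $Ch_0r^{-2}\|f\|_{H^2}$, which is integrable. Thus the unitary operators $T(t)^*U(t,0)$ and their adjoints both converge strongly. The two limits are isometries and are adjoint to each other. Hence $\Omega=\lim T(t)^*U(t,0)$ is unitary. Integrating the first identity from $t$ to $\infty$ gives the rate.

(iii) The same integration, started at time $s$, gives

$$\|U(t,s)f-T(t,s)f\|\le C\varepsilon_2(s)\|f\|_{2,s}\qquad(t\ge s).$$

Since $\lambda\ge1$, multiplication by $g_l$ is bounded in $\|\cdot\|_{2,t}$, uniformly in $t$. By Lemma 3, we may therefore replace each $U(t_{l+1},t_l)$ by $T(t_{l+1},t_l)$ at a cost $O(\varepsilon_2(t_1))$. By (ii), we may replace $a(t_1)$ by $T(t_1)\Omega\psi_0$ at the same cost. Finally, $T(t)^*gT(t)$ is multiplication by $g\circ\Phi_t$, which gives (17). ∎

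Both rates are attained under (O). For $F=-(\alpha^2/4-\kappa^2)x$ one has $\Phi_t(y)=y/\lambda$, and

$$T(t)^*U(t,0)=\exp\Big(\tfrac{ih_0}2\int_0^tr^{-2}ds\;\Delta\Big).$$

So the error in (14) is exactly $\varepsilon_1\|\nabla\psi_0\|$, and the error in (16) is asymptotic to $\frac12\varepsilon_2\|\Delta\psi_0\|$.

Theorem 1 also covers chaotic motion. Let $u_0$ be any smooth vector field, bounded with all its derivatives. Let $\theta(t)$ be smooth, with $\theta(0)=0$ and $\theta=1$ for $t\ge1$. Then $u=\epsilon\theta u_0$ is the drift field of the potentials $\mathcal A=-u$, $V=-|u|^2/2$. Condition (O) holds for small $\epsilon$, because $K=O(\epsilon)$. Thus any such flow, slowed down, occurs as $\Phi_t$. Nevertheless (16) and (17) hold for all later times, with no breakdown at the Ehrenfest time.

### 3.3 Many particles

The constants in Theorem 1 depend on $n$. For potential forces, Ohm's law has an explicit version that involves only second derivatives of the potential.

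**Theorem 2.** *Let $F=-\nabla V$ with $-\Lambda\le\nabla^2V\le\alpha^2/4$ and $\Lambda\ge0$. Put $L=(\alpha^2/4+\Lambda)^{1/2}$. Then*

$$\|(\hat v-u)\psi_t\|\le e^{-\alpha t/2}\Big(\|\hat v\psi_0\|+(2+4Lt)\sqrt{nLh_0}\Big).\tag{18}$$

*Proof.* Work in the $\phi$-gauge, where $u=\nabla S$ and $M=\nabla^2S$. Equation (12) gives $0\le P\le L$. Hence $M\ge-\alpha/2$ and $|M|\le L$. Also $|\nabla F|\le L^2$.

We smooth the phase at the scale $\ell=\sqrt{h/L}$. Let $Z$ be a standard Gaussian vector in $\mathbb R^n$, and put

$$\bar S(x)=\mathbb E\,S(x+\ell Z),\qquad\bar u=\nabla\bar S,\qquad\bar M=\nabla^2\bar S.$$

Then $\bar M\ge-\alpha/2$ and $|\bar u-u|\le L\ell\sqrt n=\sqrt{nLh}$.

The function $b=e^{-i\bar S/h}\psi$ satisfies

$$\partial_tb+\bar u\cdot\nabla b+\tfrac12(\operatorname{div}\bar u)\,b=\tfrac{ih}2\Delta b-\tfrac ihQb,$$

where $Q=V+(\partial_t+\alpha)\bar S+\frac12|\bar u|^2$. Using Eq. (7) and $\dot\ell=-\alpha\ell/2$, we find

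$$\nabla Q(x)=\big(\mathbb EF-F(x)\big)-\mathbb E\big[M(u-\bar u(x))\big]-\tfrac{\alpha\ell}2\,\mathbb E[MZ].$$

Inside the expectations, $F$, $M$ and $u$ are evaluated at $x+\ell Z$. Each of the three terms has norm at most $L^2\ell\sqrt n$. For the second, use

$$\mathbb E|u-\bar u(x)|^2\le\mathbb E|u-u(x)|^2\le L^2\ell^2n.$$

Thus $|\nabla Q|\le3L\sqrt{nLh}$. Gaussian integration by parts also gives

$$|\Delta\operatorname{div}\bar u|=\ell^{-2}\,\big|\mathbb E[Z\cdot MZ-\operatorname{tr}M]\big|\le2nL/\ell^2.$$

Differentiating the equation for $b$ and integrating by parts, we obtain

$$\tfrac12\tfrac d{dt}\|\nabla b\|^2\le\tfrac\alpha2\|\nabla b\|^2+\tfrac14\int|b|^2\,\Delta\operatorname{div}\bar u\,dx+h^{-1}\|\nabla Q\|_\infty\|\nabla b\|.$$

Set $Y=h\|\nabla b\|/\sqrt{nLh}$. The term in $\alpha$ cancels against $\dot h=-\alpha h$, leaving

$$\tfrac12\tfrac d{dt}Y^2\le\tfrac L2+3LY\le4L\sqrt{1+Y^2}.$$

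Therefore $Y(t)\le1+Y(0)+4Lt$. Finally,

$$\|(\hat v-u)\psi_t\|\le h\|\nabla b\|+\|\bar u-u\|_\infty\le(Y+1)\sqrt{nLh},$$

and $Y(0)\sqrt{nLh_0}=\|\hat v\psi_0\|$ because $u(\cdot,0)=0$. This proves (18). ∎

Suppose that $\Lambda$ and the initial kinetic energy per particle are bounded in $N$. Dividing (18) by $\sqrt N$ then shows that the root mean square error per particle is $O((1+t)e^{-\alpha t/2})$, uniformly in $N$. Hessian bounds independent of $N$ hold, for example, for smooth mean-field interactions and for chains with nearest-neighbour coupling. The state may be bosonic, fermionic or arbitrarily entangled.

### 3.4 Conductivity

By Eq. (14), the current responds to the field through the single function $u$, which does not depend on the gauge, the state or $\hbar$. We evaluate this response in three cases.

**Uniform fields.** For free particles in a uniform field $E(t)$, Eq. (7) gives, for each particle,

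$$u=\frac em\int_0^te^{-\alpha(t-s)}E(s)\,ds.$$

For $E=\operatorname{Re}(E_0e^{i\omega t})$, the total current therefore tends to $\operatorname{Re}(\sigma E_0e^{i\omega t})$, with $\sigma$ as in Eq. (1). This recovers the result of [3,4]. In this case the $A$-gauge is the drift gauge up to a time dependent phase. The $\phi$-gauge solution differs from it by the factor $e^{iS/h}$, with $S$ affine in $x$.

**Nonuniform fields.** Let $F$ be bounded, and assume (O) or (W). Define the local Drude velocity

$$u_D(x,t)=\int_0^te^{-\alpha(t-s)}F(x,s)\,ds.$$

In the gauge (5), $u-u_D=\nabla S$. The first equation in (13) yields

$$|u-u_D|\le\alpha^{-3}\sup|F|\,\sup|\nabla F|.\tag{19}$$

Thus the linear response of free particles is Eq. (1) with $N$ replaced by the local density, at every wave number. Equation (7) gives the full nonlinear response, and (19) bounds its deviation from the linear one.

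**Driven periodic potentials.** Here Theorem 1 determines the dc current.

**Corollary.** *Let $n=1$, and let $F$ have period $x_0$ in $x$ and period $\tau$ in $t$. Assume $-\partial_xF\le\alpha^2/4$, or (W). Then there is a number $\bar v$, determined by the classical equation alone, such that $x/t\to\bar v$ in probability for every quantum state.*

*Proof.* By Eq. (7), the difference $z=u(\cdot,t+\tau)-u(\cdot,t)$ satisfies

$$Dz=-\big(\alpha+\partial_xu(\cdot,t+\tau)\big)z.$$

By (11), $|z|\le v_*e^{-\alpha t/2}$. Hence $u-u_\infty\to0$ uniformly, where $u_\infty$ is Lipschitz in $x$ and has both periods.

The time-$\tau$ map $\Pi$ of $\dot x=u_\infty$ is the lift of a circle homeomorphism. By Poincaré's theorem on rotation numbers, there is a $\bar v$ with $|\Pi^k(x)-x-k\tau\bar v|\le x_0$ for all $k$ and $x$.

For fixed $k$, the maps $\Phi_{(l+k)\tau}\circ\Phi_{l\tau}^{-1}$ converge uniformly to $\Pi^k$ as $l\to\infty$. Therefore

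$$\limsup_{t\to\infty}|\Phi_t(y)/t-\bar v|\le\frac{x_0}{k\tau}$$

for every $k$, so $\Phi_t(y)/t\to\bar v$. By (16), $\rho$ is asymptotic in $L^1$ to the image of $|\Omega\psi_0|^2$ under $\Phi_t$. Dominated convergence completes the proof. ∎

Adding a constant to $F$ preserves the bound on $-\partial_xF$. Under that bound, the whole quantum current–field curve is the classical rotation number curve of [9]. In particular, its plateaus (Shapiro steps) are exactly flat for every $\hbar$.

### 3.5 Beyond critical damping

Both the state independence of the current and the classical statistics (17) can fail arbitrarily close to the threshold in (O).

**Theorem 3.** *Let $n=1$ and $\epsilon>0$. There are fields of each of the following kinds that satisfy (R) and $K\le\alpha^2/4+\epsilon^2$.*

*(a) A static, spatially periodic field with two quantum states for which $x/t$ converges in probability to different limits.*

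*(b) A field linear in $x$, and a state, for which position measurements at arbitrarily late times change later statistics by order one. In this case (17) fails for every probability measure on classical paths.*

*Proof of (a).* Choose $\nu>0$ with $2\alpha\nu\le\epsilon^2$ and $\sqrt3\,\alpha\nu<\alpha^2/4$. Define

$$\gamma(s)=\int_0^s\exp\Big(\frac{2\alpha}\nu\sin\nu s'\Big)ds',\qquad u_1(\gamma(s))=\dot\gamma(s),\qquad F=u_1(u_1'+\alpha).$$

The function $u_1$ is smooth, positive and periodic, and $u_1'(\gamma(s))=\beta(s):=2\alpha\cos\nu s$. Hence

$$K=-F'=-\beta^2-\alpha\beta-\dot\beta\le\alpha^2/4+\epsilon^2.$$

At $x_*=\gamma(2\pi/3\nu)$ we have $\beta=-\alpha$. So $F(x_*)=0$ and $K(x_*)=\sqrt3\,\alpha\nu\in(0,\alpha^2/4)$.

We use the following form of Cook's argument. Suppose that $S$ solves Eq. (8), and that a normalized $a$ solves Eq. (9) with right side zero. Then $e^{iS/h}a$ solves Eq. (2), divided by $h$, with an error of norm $\frac h2\|a''\|$. If this is integrable in time, Duhamel's formula gives an exact solution with $\|\psi_t-e^{iS/h}a\|\to0$.

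For the first state, take $S'=u_1$ and $V=-\alpha S-u_1^2/2$, so that $-V'=F$ and Eq. (8) holds. The flow of $u_1$ is $y\mapsto\gamma(\gamma^{-1}(y)+t)$. Its derivatives, and those of its inverse, are bounded uniformly in $t$. For smooth, compactly supported initial data, $\|a''\|$ is therefore bounded, and Cook's argument applies. The resulting state has

$$x/t\to\frac{\nu}{2\pi}\,\gamma(2\pi/\nu)>0.$$

For the second state, choose $\tilde F$ satisfying (R) and (O), with $\tilde F=F$ on an interval $I$ around $x_*$. Normalize its potential to equal $V$ on $I$. Trajectories that start at rest near $x_*$ remain in $I$, because their energy decreases. Transport a smooth function supported near $x_*$ along the drift field of $\tilde F$. Its support stays in $I$, where the two equations agree. By Lemma 3 and Eq. (10), $h\|a''\|\le Ch_0r^{-2}$. Cook's argument now gives a state of the original system with $x/t\to0$.

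*Proof of (b).* Use units with $\alpha=h_0=1$. Take $F=-K(t)x$, where $K(t)$ alternates between $\frac14+\epsilon^2$ and $-\frac34$. In the $\phi$-gauge, the Heisenberg position operator is

$$X(t)=e^{-t/2}\big(z_1(t)\,x+z_2(t)\,(-i\partial_x)\big).$$

The planar vector $z$ obeys $\ddot z=(\frac14-K)z$ and $z\wedge\dot z=1$, so its polar angle increases. Put $f=e^{-t/2}|z|$.

Starting from any time, use the first value of $K$ for a duration $s$. Then $z$ moves on an ellipse. For large $s$, this phase ends with $f<1$, and the polar angle at its end tends to infinity with $s$.

Now switch to the second value, so that $\ddot z=z$. Since $z\wedge\dot z\ne0$, the growing mode is present and $f\to\infty$. The radial equation $\frac{d^2}{dt^2}|z|=|z|+|z|^{-3}$ gives $\ddot f+\dot f>0$. Thus $e^t\dot f$ increases, and $f$ reaches $1$ exactly once, with positive derivative. End the second phase at that time.

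The final time, and hence the final polar angle, depend continuously on $s$. The angle tends to infinity with $s$, so we may give it any value modulo $2\pi$. Repeating the construction produces times $t_k\to\infty$ with

$$X(t_{2k-1})=x,\qquad X(t_{2k})=-i\partial_x.$$

Let the Fourier transform of $\psi_0$ be supported in $[-\frac14,\frac14]$. Let $g_2$ be smooth, equal to $1$ on that interval and $0$ outside $(-\frac12,\frac12)$. At the times $t_{2k-1}$ and $t_{2k}$, the left side of (17) is

$$\|g_2(-i\partial_x)\,g_1(x)\,\psi_0\|^2.$$

This equals $1$ for $g_1=1$, and equals $0$ for both $g_1=\cos x$ and $g_1=\sin x$, for every $k$. Since $\cos^2x+\sin^2x=1$, no probability measure on paths reproduces these three values, even asymptotically. ∎

## 4. Conclusions

The gauge independent conductivity of [3,4] is the uniform-field case of a nonlinear local law, $j\simeq\rho u$, where $u$ solves the damped classical equation (7). Up to and including critical damping, the law holds for interacting particles in nonuniform electric and magnetic fields, for all states and in all gauges. It also holds at any damping for sufficiently fast fields. The drift gauge explains why: it turns Schrödinger's equation into classical transport plus a dispersive term, which Eq. (10) makes integrable in time. The entire quantum correction to the asymptotic state is then contained in one unitary operator $\Omega$. Arbitrarily close to the threshold on the other side, the dc current can depend on the state, and quantum measurement effects can persist forever.

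These results concern the Kanai model, which has friction but no thermal noise. They require smooth forces, so unsmoothed Coulomb singularities are excluded. We have not classified the long-time behaviour when both (O) and (W) fail.
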